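\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\qq{\mathbf{q}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\begin{document}
\title[Phase retrieval from seven snapshots]{Uniqueness of phase retrieval from seven snapshots of a Schr\"odinger evolution}
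\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the wave function of a particle in a time-independent potential can be
determined by its position densities at finitely many times. For the free particle and for the
harmonic oscillator it is known that no finite set of times is enough.

We show that the harmonic oscillator is exceptional. Let $H=-d^2/dx^2+x^2+q$, where $q$ is a generic continuous function
vanishing at infinity. Then the seven functions $|e^{-\ii k\pi H}\psi|$, $k=0,\dots,6$,
determine every $\psi\in L^2(\R)$ up to a constant phase factor. The perturbation $q$ may be taken
smooth and arbitrarily small. Pauli's problem is thus solved by finitely many position measurements
on a trapped particle.

We also prove that $4s+3$ times separate the mixed states of rank at most $s$, and that
finitely many times are enough in every dimension for generic separable perturbations of the oscillator.
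\end{abstract}

\maketitle

\section{Introduction}
A quantum measurement reveals the modulus of a wave function in some representation and says nothing
directly about its phase. The problem of recovering the wave function from several such moduli goes back to Pauli \cite{Pa}
and is one of the basic examples of phase retrieval. The simplest way to produce several moduli is to
let the particle evolve and to record its position at different times. This paper shows that, in a suitable
fixed potential, finitely many such records determine every wave function.

\subsection{Problem setting}
Let $H=-\Delta+V$ be a self-adjoint Schr\"odinger operator on $L^2(\R^d)$ whose potential $V$ is real and
does not depend on time. A \emph{state of rank at most $s$} is an operator
$\rho=\sum_{a=1}^s\langle\cdot,\psi_a\rangle\psi_a$ with $\psi_a\in L^2(\R^d)$. We do not normalize the trace.

\begin{definition}
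The \emph{snapshot} of $\rho$ at time $t$ is its position density
\[
\sum_{a=1}^s|e^{-\ii tH}\psi_a|^2\in L^1(\R^d).
\]
A set of times \emph{separates} the states of rank at most $s$ if two such states are equal
as soon as their snapshots agree at these times.
\end{definition}

For $s=1$ this says that the corresponding unitary operators $e^{-\ii t_jH}$ \emph{do phase retrieval}:
if $\ffi,\psi\in L^2(\R^d)$ and $|e^{-\ii t_jH}\ffi|=|e^{-\ii t_jH}\psi|$ for all $j$, then $\psi=c\ffi$ with $|c|=1$.
No regularity, decay or genericity is required of $\ffi$ and $\psi$.

\begin{question}\label{q:main}
Is there a potential $V$ for which finitely many of the operators $e^{-\ii tH}$ do phase retrieval?
\end{question}

\subsection{Motivation}
Question \ref{q:main} lies between two lines of work.

\subsubsection{Wright's Conjecture}
The position and momentum densities do not determine a wave function. Wright conjectured that
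one further observable removes the ambiguity, see \cite{Vo}. Jaming and Rathmair \cite{JR} put forward the
broader problem of doing phase retrieval with a small number of operators that have a physical meaning. They
found three masks whose diffraction patterns determine every $\psi\in L^2(\R)$. The resulting operators are not
unitary, so they do not describe observables, and the question for observables was left open in \cite{JR}.

Liehr, Omer, Pineau and Taylor \cite{LOPT} have recently proved Wright's conjecture in a strong form: there is a
unitary $U$, arbitrarily close to the identity, such that $(\Id,U)$ does phase retrieval. Their $U$ is an infinite product of
rotations on the $L^2$ space of sequences of bits, carried over to $L^2(\R)$ by a lattice isometry. This settles the number of
observables that is needed in principle. The construction has no relation to the dynamics of a particle,
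and the requirement of a physical meaning remains.

\subsubsection{Schr\"odinger Evolutions}
A snapshot is the distribution of the position observable at time $t$, so its physical meaning is not in doubt.
Reconstruction from a continuum of snapshots is a standard topic in quantum tomography, see for
instance \cite{LR,OWV}. For the free evolution on the line, Jaming \cite{Ja} proved that all snapshots together determine the wave function.
Pineau, Ramos and Taylor \cite{PRT} extended this to any open interval of times and to a large class of potentials. They also showed that for the free evolution in dimension
$d\ge2$ even the set of all times is not enough. Jaming and Mayeli \cite{JM} studied the analogous problem on finite graphs.

For finitely many times, the known results on the whole of $L^2(\R)$ are negative. When $V=0$ or $V=x^2$, snapshots are
rescaled squared moduli of fractional Fourier transforms. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST} proved that three of these never
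suffice, and Andreys and Jaming \cite{AJ} found arbitrarily large finite families that fail. Fang and Hou \cite{FH} finally showed that every finite family fails.
We are not aware of any potential, in any dimension, for which Question~\ref{q:main} had been answered positively.

\subsection{Contribution of this paper}
We answer Question \ref{q:main} by showing that most perturbations of the harmonic oscillator have the required property.
Let $C_0(\R)$ be the space of real continuous functions vanishing at infinity, with the supremum norm. For $q\in C_0(\R)$ put
\[
H_q=-\frac{d^2}{dx^2}+x^2+q(x).
\]

\begin{theorem}\label{th:line}
There is a dense $G_\delta$ set $\mathcal G_1\subset C_0(\R)$ such that the following holds for every $q\in\mathcal G_1$.
\begin{enumerate}[\upshape(i)]
\item Let $t_1,\dots,t_7\in\pi\Z$ be distinct. If $\ffi,\psi\in L^2(\R)$ satisfy
\[
|e^{-\ii t_jH_q}\ffi|=|e^{-\ii t_jH_q}\psi|\quad\text{for }j=1,\dots,7,
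\]
then $\psi=c\ffi$ with $|c|=1$.
\item More generally, for every $s\ge1$, any $4s+3$ distinct times in $\pi\Z$ separate the states of rank at most $s$.
\end{enumerate}
Moreover, the $C^\infty$ elements of $\mathcal G_1$ are dense in $C_0(\R)$.
\end{theorem}

In dimension $d$ we consider, for $\qq=(q_1,\dots,q_d)\in C_0(\R)^d$, the operator
\[
H_\qq=-\Delta+|x|^2+q_1(x_1)+\dots+q_d(x_d).
\]

\begin{theorem}\label{th:space}
Let $d\ge2$. There is a dense $G_\delta$ set $\mathcal G_d\subset C_0(\R)^d$ such that, for $H=H_\qq$ with $\qq\in\mathcal G_d$ and for every $s\ge1$,
any $2^{5d+2}s^2$ distinct times in $\pi\Z$ separate the states of rank at most $s$.
The $C^\infty$ elements of $\mathcal G_d$ are dense in $C_0(\R)^d$.
\end{theorem}

\begin{remark}
The number $\pi$ is the period of the unperturbed oscillator. Any other time step $T>0$ is obtained by a dilation, which replaces
the potential by $a^2x^2+a\,q(\sqrt a\,x)$ with $a=\pi/T$.
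\end{remark}

\begin{remark}
The set of potentials for which the theorems fail is dense as well (Remark \ref{rk:dense}), so ``dense $G_\delta$'' cannot be improved to ``dense open''.
The number of times in Theorem \ref{th:space} has to grow with $d$ (Remark \ref{rk:lower}).
We do not know the least possible number of times in either theorem. The proof uses Baire's theorem, and it gives neither a closed formula for $q$ nor a quantitative stability estimate.
\end{remark}

The proof starts with potentials for which only $r$ eigenvalues differ from those of the oscillator. On the line,
$-e^{-\ii\pi H_q}$ is then the identity plus an operator of rank at most $r$, and the displaced modes
act on the rest of the wave function like the reference beam in phase-shifting interferometry.
Such potentials do not give phase retrieval. They typically have a weaker property: if seven snapshots of two wave functions nearly agree, then so does any other snapshot at a time in $\pi\Z$.
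The main difficulty is to obtain a number that does not depend on $r$, although a snapshot contains about $r^2$ time frequencies.
We use the algebraic independence of the eigenfunctions to replace their values by numbers of very different sizes, after which only
seven frequencies can be dominant. The weaker property passes to generic potentials, and for these the full
sequence of snapshots determines the state.

Section \ref{sec:finite} constructs the approximating potentials. Section \ref{sec:alg} contains the algebraic argument,
first on the line and then in higher dimensions. Both theorems are proved in Section \ref{sec:cont}. Two classical facts on ordinary
differential equations are proved in the Appendix, for readers who do not work in spectral theory.

\section{Potentials of Finite Type}\label{sec:finite}

For $q\in C_0(\R)$ the operator $H_q$ has simple eigenvalues $\lambda_1(q)<\lambda_2(q)<\cdots$ and an orthonormal basis of
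real eigenfunctions $h_1,h_2,\dots$. We have $\lambda_j(0)=2j-1$ and, by the min-max principle,
\begin{equation}\label{eq:minmax}
|\lambda_j(q)-\lambda_j(\tilde q)|\le\|q-\tilde q\|_\infty.
\end{equation}
We put $\alpha_j=-e^{-\ii\pi\lambda_j(q)}$. For a tuple $\qq$, the objects attached to $q_i$ are written $h_{i,j}$ and $\alpha_{i,j}$.

\begin{definition}
A potential $q\in C_0(\R)$ is of \emph{finite type} if $\lambda_j(q)=2j-1$ for all large $j$. A tuple $\qq\in C_0(\R)^d$ is \emph{admissible of order $r\ge1$} if
each $q_i$ is real-analytic, $\lambda_j(q_i)=2j-1$ for $j>r$, and the $dr$ numbers $\alpha_{i,j}$ with $j\le r$ are algebraically independent over $\Q$.
\end{definition}

\subsection{Independence of eigenfunctions}
We first show that the eigenfunctions can be told apart by their decay.

\begin{lemma}\label{lem:indep}
Let $q\in C_0(\R)$.
\begin{enumerate}[\upshape(i)]
\item The functions $h_j^2$, $j\ge1$, are linearly independent.
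\item Suppose that $q$ is real-analytic and that $\alpha_1,\dots,\alpha_r$ are algebraically independent over $\Q$. If $P$ is a nonzero complex polynomial in $r$ variables, then
$P(h_1(x),\dots,h_r(x))\ne0$ for almost every $x\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:asym}, $h_j'/h_j=-x+O(1/x)$ as $x\to+\infty$. Hence $\log|h_j(x)|\sim-x^2/2$. The functions $h_1h_j'-h_1'h_j$ and $h_1h_j/x$ tend to zero, and their derivatives are
$(\lambda_1-\lambda_j)h_1h_j$ and $(-2+o(1))h_1h_j$. L'H\^opital's rule gives $x(h_j'/h_j-h_1'/h_1)\to(\lambda_j-\lambda_1)/2$, so that
\[
\log|h_j(x)/h_1(x)|=\Bigl(\frac{\lambda_j-\lambda_1}{2}+o(1)\Bigr)\log x .
\]
This proves (i).

For (ii), let $\prod_jh_j^{a_j}$, with $a\in\Z^r\setminus\{0\}$, be the quotient of two different monomials.
If $\sum a_j\ne0$, its modulus tends to $0$ or $\infty$ because of the Gaussian decay. If $\sum a_j=0$, then $\sum a_j\lambda_j\neq0$, since otherwise $\prod\alpha_j^{a_j}=1$. The last display
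then gives the same conclusion. So one monomial of $P(h_1,\dots,h_r)$ dominates all the others at $+\infty$. This real-analytic function is therefore not identically zero, and its zeros are isolated.
\end{proof}

\subsection{Changing one eigenvalue}
The next two deformations are classical double commutations, see \cite{MT,PT,GST}. We need them with an estimate in the supremum norm.

Let $q$ be of finite type. Fix $j$, and write $h=h_j$, $\lambda=\lambda_j(q)$ and $V=x^2+q$. For small $\tau\in\R$ we define $\mu$, $g$ and $\omega$ in one of two ways.
\begin{enumerate}[(a)]
\item Put $\mu=\lambda+\tau$. Let $\zeta$ be the real solution of $\zeta''=(V-\mu)\zeta$ with fixed Cauchy data at $0$, chosen so that $(h\zeta'-h'\zeta)(0)=1$.
Put $g=-\tau\zeta$ and $\omega=h\zeta'-h'\zeta$.
\item Put $\mu=\lambda$, $g=\tau h$ and $\omega(x)=1+\tau\int_{-\infty}^xh^2$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:comm}
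h''=(V-\lambda)h,\quad g''=(V-\mu)g,\quad \omega'=hg,\quad hg'-h'g=(\lambda-\mu)\omega .
\end{equation}

\begin{lemma}\label{lem:move}
In both cases $\omega>0$ when $\tau$ is small enough. The functions $p=-2(\omega'/\omega)'$ and $\tilde q=q+p$ then have the following properties.
\begin{enumerate}[\upshape(i)]
\item We have $p\in C^1(\R)$, with $p=O(x^{-2})$ and $p'=O(|x|^{-1})$ at infinity. As $\tau\to0$, $\|p\|_\infty\to0$. If $q\in C^\infty(\R)$, all derivatives of $p$ also tend to $0$ locally uniformly.
\item We have $\lambda_j(\tilde q)=\mu$, with eigenfunction $h/\omega$. For $l\ne j$ we have $\lambda_l(\tilde q)=\lambda_l(q)$, with an eigenfunction $\tilde h_l$ such that $\tilde h_l/h_l\to1$ at $\pm\infty$.
\item The potential $\tilde q$ is real-analytic if and only if $q$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\omega'/\omega=hg/\omega$. On any compact interval, $\omega\to1$ and $g\to0$ in $C^2$ as $\tau\to0$, and in $C^\infty$ if $q$ is smooth. So for the positivity of $\omega$ and for (i), only large $|x|$ has to be considered.
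Case (b) is clear, because $|\omega-1|\le|\tau|$ and $h,h',h''$ decay faster than any power.

In case (a), put $a=\zeta'/\zeta$ and $b=h'/h$. For $\tau=0$ we have $\omega\equiv1$, so by Lemma \ref{lem:asym} the function $\zeta$ is square integrable at neither end. Choose $X$ such that
$V>\lambda+1$, $xb<0$, $|b|\ge1$ and, for $\tau=0$, $x\zeta\zeta'>0$ whenever $|x|\ge X$. For small $\tau$ the last inequality still holds at $\pm X$. It then holds for all $|x|\ge X$, since $\zeta\zeta'$ is increasing on both half-lines.
Thus $a$ and $b$ have opposite signs there, and $\omega=h\zeta(a-b)$ does not vanish. Hence $\omega>0$ on $\R$. For $|x|\ge X$,
\[
\beta=\frac{-\tau}{a-b},\qquad \beta'=\beta(a+b)-\beta^2,
\]
which gives $|\beta'|\le|\tau|+\tau^2$. For fixed $\tau$, Lemma \ref{lem:asym} gives $a=x+O(1/|x|)$ and $b=-x+O(1/|x|)$. So $a'=V-\mu-a^2$ and $b'=V-\lambda-b^2$ are bounded.
It follows that $\beta=O(|x|^{-1})$, $\beta'=O(x^{-2})$ and $\beta''=O(|x|^{-1})$. This proves (i).

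By Lemma \ref{lem:darboux}, $h/\omega$ and
\[
\tilde h_l=h_l-\frac g\omega\,\frac{hh_l'-h'h_l}{\lambda-\lambda_l(q)}\qquad(l\neq j)
\]
solve the eigenvalue equation of $H_{\tilde q}$ at $\mu$ and $\lambda_l(q)$ respectively. We have $\tilde h_l/h_l\to1$, because $\beta$ and $h_l'/h_l-h'/h$ tend to zero. The logarithmic derivative of $h/\omega$ is $-x+o(1)$.
So all these solutions are in $L^2(\R)$ and are eigenfunctions. The gaps in the spectrum of $H_q$ are bounded below. For small $\tau$, \eqref{eq:minmax} therefore shows that the eigenvalues are numbered as stated in (ii).

If $q$ is real-analytic, so are $h$, $g$, $\omega$ and $\tilde q$. If $\tilde q$ is real-analytic, so are $h/\omega$ and $g/\omega$, by Lemma \ref{lem:darboux}. Their product is $-(1/\omega)'$. Hence $\omega$ and $q$ are real-analytic.
\end{proof}

\begin{corollary}\label{cor:adm}
Let $q_1,\dots,q_d$ be real-analytic and of finite type. For every large enough $r$, the tuple $\qq$ is a limit of admissible tuples of order $r$. The convergence is uniform on $\R$, and locally uniform for all derivatives.
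\end{corollary}

\begin{proof}
Apply deformation (a) to the eigenvalues $\lambda_j(q_i)$, $j\le r$, one after the other. At each step choose a small $\tau$ for which the new $\alpha_{i,j}$ is transcendental over the field generated by those already chosen.
This excludes only countably many values of $\tau$.
\end{proof}

\subsection{Density}
We use the following inverse spectral theorem of Chelkak, Kargaev and Korotyaev \cite{CKK}. Part (ii) is also stated in \cite[Proposition 3.3]{CK}.
Let $\mathbf H$ be the Hilbert space of real functions $q$ with $q',xq\in L^2(\R)$. It embeds continuously in $C_0(\R)$.

\begin{theorem}[\cite{CKK}]\label{th:CKK}
For $q\in\mathbf H$ put
\[
\mu_j(q)=\lambda_j(q)-(2j-1),\qquad \nu_j(q)=\lim_{x\to+\infty}\log|h_j(x)/h_j(-x)| .
\]
These limits exist. There are a Hilbert space $\mathcal H$ of real sequences, continuously embedded in $c_0$, and a closed subspace $\mathcal H_0\subset\mathcal H$ with the following properties.
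\begin{enumerate}[\upshape(i)]
\item The map $\Psi:q\mapsto\bigl((\mu_j(q))_j,(\nu_j(q))_j\bigr)$ is a homeomorphism from $\mathbf H$ onto $\mathcal S\times\mathcal H_0$, where $\mathcal S$ is the open set of those $(\mu_j)\in\mathcal H$ for which
$2j-1+\mu_j$ is strictly increasing.
\item The finitely supported sequences form a dense subspace of $\mathcal H_0$. Every element of $\mathcal H$ has the form $\bigl(v(2j-1)^{-1/2}+\mu_j^0\bigr)_j$ with $v\in\R$, $(\mu_j^0)\in\mathcal H_0$ and $\sum_j j^{1/2}|\mu_j^0|^2<\infty$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dense}
The real-analytic potentials of finite type are dense in $C_0(\R)$.
\end{proposition}

\begin{proof}
The functions $q\in C_c^\infty(\R)$ with $\int q=0$ are dense in $C_0(\R)$. For $q\in C_c^\infty(\R)$ it is known that
$\mu_j(q)=\pi^{-1}(2j-1)^{-1/2}\int q+o(j^{-1/2})$, see \cite{PS}. If $\int q=0$, this forces $v=0$ in Theorem \ref{th:CKK}\,(ii), so $\Psi(q)\in\mathcal H_0\times\mathcal H_0$.
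Such a $q$ is therefore a limit in $\mathbf H$ of potentials whose image under $\Psi$ is finitely supported. These are of finite type, and it remains to see that they are real-analytic.

Let $\Sigma\subset\R^{2r}$ be the open convex set of elements of $\mathcal S\times\mathcal H_0$ supported in $\{1,\dots,r\}$. Let $\chi:\Sigma\to\{0,1\}$ be the indicator function of the points whose preimage under $\Psi$ is real-analytic.
By Lemma \ref{lem:move}, both deformations with $j\le r$ keep us in $\Psi^{-1}(\Sigma)$ and preserve $\chi$. Deformation (b) changes only $\nu_j$, by $-\log(1+\tau)$.
So $\chi$ is locally constant, hence constant, on each line in the direction of $\nu_j$. Thus $\chi$ depends only on $\mu_1,\dots,\mu_r$.
Deformation (a) changes $\mu_j$ by $\tau$ and fixes the other $\mu_l$. So $\chi$ is constant on every segment in $\Sigma$ that is parallel to a coordinate axis, and hence on $\Sigma$. Since $\Psi(0)=0$, we get $\chi\equiv1$.
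\end{proof}

\begin{remark}\label{rk:dense}
If $q$ is of finite type and $j\ne l$ are large, then $h_j+\ii h_l$ and $h_j-\ii h_l$ have the same snapshots at all times in $\pi\Z$. The conclusion of Theorem \ref{th:line} thus fails on a dense set of potentials.
Taking tensor products gives the same for Theorem \ref{th:space}.
\end{remark}

\section{Algebraic Level}\label{sec:alg}

In this section the values of the eigenfunctions are replaced by free variables. Fix $d,r,N\ge1$, and complex numbers $\alpha_{i,j}$ ($1\le i\le d$, $1\le j\le r$) that are algebraically independent over $\Q$. Put
\begin{equation}\label{eq:K}
K=2N+3\quad\text{if }d=1,\qquad K=32^dN^2\quad\text{if }d\ge2,
\end{equation}
and fix distinct integers $k_0,k_1,\dots,k_K$. Note that $K$ does not depend on $r$.

Let $I=\{0,\dots,r\}^d$, and let $\supp n=\{i:n_i\ne0\}$ for $n\in I$. For $z=(z_1,\dots,z_d)$ with $z_i=(z_{i,1},\dots,z_{i,r})\in\C^r$ we write
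\[
z_{[n]}=\prod_{i\in\supp n}z_{i,n_i},\qquad \alpha_{[n]}=\prod_{i\in\supp n}\alpha_{i,n_i}.
\]
A dot denotes the bilinear product $u\cdot v=\sum u_av_a$.

\begin{definition}\label{def:bad}
A \emph{grid} is a product $E=E_1\times\dots\times E_d$ of nonempty finite subsets of $\C^r$. A \emph{system} on $E$ is a family of maps $A_n,B_n:E\to\C^N$, $n\in I$, such that $A_n$ and $B_n$ do not depend on $z_i$ when $i\in\supp n$.
To a system we attach the functions
\begin{equation}\label{eq:W}
W_k(z)=\Bigl(\sum_{m\in I}\alpha_{[m]}^{k}z_{[m]}A_m(z)\Bigr)\cdot\Bigl(\sum_{n\in I}\alpha_{[n]}^{-k}z_{[n]}B_n(z)\Bigr),\qquad k\in\Z .
\end{equation}
The grid is \emph{bad} if it carries a system such that, at each of its points,
\begin{equation}\label{eq:bad}
W_{k_1}=\dots=W_{k_K}=0\quad\text{and}\quad W_{k_0}\ne0 .
\end{equation}
\end{definition}

Every subgrid of a bad grid is bad. We will show that large generic grids are not bad, by comparing them with grids made of geometric progressions.

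\subsection{Dominant frequencies}
Call a pair $(m,n)\in I^2$ \emph{reduced} if $m_i\neq n_i$ for all $i\in\supp m\cap\supp n$. Its \emph{type} is $(\supp m,\supp n)$. Every pair in $I^2$ is, in exactly one way, of the form $(m+p,n+p)$ with $(m,n)$ reduced and
$\supp p$ disjoint from $\supp m\cup\supp n$. Hence
\begin{equation}\label{eq:R}
W_k=\sum_{(m,n)\text{ reduced}}\eta_{mn}^kR_{mn},\qquad R_{mn}=z_{[m]}z_{[n]}\sum_pz_{[p]}^2\,A_{m+p}\cdot B_{n+p},
\end{equation}
where $\eta_{mn}=\alpha_{[m]}/\alpha_{[n]}$ and $p$ runs over the indices just described. We write $R=(R_{mn})$.

\begin{lemma}\label{lem:vdm}
There is $\eps\in(0,1)$ with the following property. Let $c=(c_{mn})$ be a nonzero vector, indexed by the reduced pairs, such that
\begin{equation}\label{eq:lin}
\sum_{(m,n)}\eta_{mn}^{k_b}c_{mn}=0\quad\text{for }b=1,\dots,K.
\end{equation}
Then more than $K$ entries of $c$ satisfy $|c_{mn}|>\eps\|c\|_\infty$.
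\end{lemma}

\begin{proof}
The $\eta_{mn}$ are distinct Laurent monomials in the $\alpha_{i,j}$. A square minor of the matrix $(\eta_{mn}^{k_b})$ is a Laurent polynomial in the $\alpha_{i,j}$ with integer coefficients.
If the $\alpha_{i,j}$ are replaced by distinct primes, it becomes a generalized Vandermonde determinant with distinct positive nodes, which is nonzero by Descartes' rule of signs.
By algebraic independence, the minor itself is nonzero. So a nonzero solution of \eqref{eq:lin} has more than $K$ nonzero entries. The $(K+1)$-st largest of the moduli $|c_{mn}|$ is then a
positive continuous function on the compact set of solutions with $\|c\|_\infty=1$.
\end{proof}

We fix this $\eps$, and call an entry of a vector $c$ \emph{dominant} if its modulus exceeds $\eps\|c\|_\infty$.

For $\xi\in(\C\setminus\{0\})^r$ and an integer $L\geq0$, let
\[
G_L(\xi)=\{(2^{l_1}\xi_1,\dots,2^{l_r}\xi_r):l_1,\dots,l_r\in\{0,\dots,L\}\}.
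\]
A \emph{geometric grid of size $L$} is a product of $d$ such sets, so it has $(L+1)^{dr}$ points. We say that a property holds for \emph{typical} $z$ if it fails at $O(L^{dr-1})$ points.
The implied constant may depend on the data fixed above, but not on $L$, on the grid or on the functions considered. Finitely many properties that hold for typical $z$ also hold simultaneously for typical $z$, and typical points exist once $L$ is large.

We will use the following observation twice.
\begin{itemize}
\item[($*$)] Fix $C>1$ and two different Laurent monomials $M_1,M_2$ in some of the variables $z_{i,j}$. Let $f_1,f_2$ be functions that do not depend on these variables.
Then, for typical $z$, either $f_1f_2=0$ or $|f_1M_1|/|f_2M_2|\notin[1/C,C]$.
\end{itemize}
To see this, fix all variables except one that occurs in $M_1/M_2$. Doubling that variable multiplies the ratio by a fixed power of $2$ other than $1$. So the ratio lies in $[1/C,C]$ for at most $1+2\log_2C$ values of the variable.

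\begin{lemma}\label{lem:count}
Let $c=(c_{mn})$ be a family of functions on a geometric grid, indexed by the reduced pairs. Fix a type $(S,S')$ and an integer $N'\geq1$. Suppose that for the pairs of this type
\[
c_{mn}=z_{[m]}z_{[n]}\,F_m\cdot F'_n,
\]
where $F_m$ and $F_n'$ take values in $\C^{N'}$, $F_m$ does not depend on $z_i$ for $i\in S$, and $F_n'$ does not depend on $z_i$ for $i\in S'$.
Then, for typical $z$, the vector $c(z)$ has at most $2^{|S\cap S'|}(N')^{\theta}$ dominant entries of type $(S,S')$. Here $\theta\in\{0,1,2\}$ is the number of nonempty sets among $S\setminus S'$ and $S'\setminus S$.
\end{lemma}

\begin{proof}
Let $i\in S\cap S'$. An entry of type $(S,S')$ is the product of $z_{i,m_i}z_{i,n_i}$ and a function independent of $z_i$. The moduli of two dominant entries have ratio in $[\eps,1/\eps]$.
By ($*$), for typical $z$ all dominant entries of this type have the same unordered pair $\{m_i,n_i\}$. This leaves at most $2^{|S\cap S'|}$ possibilities for $(m_i,n_i)_{i\in S\cap S'}$.

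The reduced pairs of type $(S,S')$ with prescribed $(m_i,n_i)_{i\in S\cap S'}$ form a product set $\mathcal X\times\mathcal Y$. We regard the corresponding entries as a matrix. Take any $N'+1$ of its rows, indexed by $\mathcal X'\subset\mathcal X$.
There is a linear relation $\sum_{m\in\mathcal X'}b_mF_m=0$ whose coefficients $b_m$ do not depend on $z_i$ for $i\in S$ and have no common zero. With $w_m=b_m/z_{[m]}$ we get
\[
\sum_{m\in\mathcal X'}w_mc_{mn}=0\quad\text{for all }n\in\mathcal Y.
\]
By ($*$), for typical $z$ there is $m^*\in\mathcal X'$ such that $w_{m^*}\neq0$ and $|w_m|\le(\eps/N')|w_{m^*}|$ for all other $m\in\mathcal X'$. Then $|c_{m^*n}|\le\eps\|c\|_\infty$ for all $n\in\mathcal Y$, so row $m^*$ has no dominant entry.

This applies to each of the finitely many matrices and sets $\mathcal X'$. Hence, for typical $z$, at most $N'$ rows of each matrix contain a dominant entry. If $S\setminus S'$ is empty, there is only one row.
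The same reasoning applies to columns, and the bound follows.
\end{proof}

\subsection{Seven measurements}
For $d=1$ the lemma applies directly. The value $N=2$, which corresponds to a pair of wave functions, gives $K=7$.

\begin{proposition}\label{prop:geo1}
Let $d=1$. If $L$ is large enough, no geometric grid of size $L$ is bad.
\end{proposition}

\begin{proof}
Suppose that a system satisfies \eqref{eq:bad}. Then $R(z)$ is a nonzero solution of \eqref{eq:lin} at every point. There is one entry of type $(\emptyset,\emptyset)$. For the other three types, only $p=0$ occurs in \eqref{eq:R}, so Lemma \ref{lem:count} applies with $N'=N$.
For typical $z$ there are thus at most $N$ dominant entries $R_{m0}$ with $m\neq0$, at most $N$ dominant entries $R_{0n}$ with $n\neq0$, and at most two dominant entries with $m,n\ne0$.
The total is at most $2N+3=K$, which contradicts Lemma \ref{lem:vdm}.
\end{proof}

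\subsection{Higher dimensions}
When $d\ge2$, many entries of $R$ contain a sum over $p$ whose length grows with $r$. We remove most of its terms by taking finite differences.

\begin{proposition}\label{prop:geo2}
Let $d\ge2$. If $L$ is large enough, no geometric grid of size $L$ is bad.
\end{proposition}

\begin{proof}
Suppose that a system satisfies \eqref{eq:bad}. Let $\sigma_{i,j}$ be the operator that replaces $z_{i,j}$ by $2z_{i,j}$ in the argument of a function. By a \emph{shift} we mean a product, possibly empty, of distinct $\sigma_{i,j}$. Put
\[
D_{i,j}=\sigma_{i,j}-1\quad(1\le j\le r),\qquad D_{i,0}=\sigma_{i,1}\cdots\sigma_{i,r}-4,
\]
and $D_\ell=\prod_iD_{i,\ell_i}$ for $\ell\in I$. These operators commute. The function $c=D_\ell R$ is defined on a geometric grid of size $L-1$, and its values solve \eqref{eq:lin}. We claim that $c(z)=0$ for typical $z$.

Fix a type $(S,S')$, and let $u=d-|S\cup S'|$. If $p_i\ne0$, the term of index $p$ in \eqref{eq:R} depends on $z_i$ only through the factor $z_{i,p_i}^2$. It is therefore annihilated by $D_{i,\ell_i}$ unless $p_i=\ell_i$.
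So only those $p$ with $p_i\in\{0,\ell_i\}$ for all $i$ contribute to $c_{mn}$, and there are at most $2^u$ of them. Write $D_\ell=\sum_\sigma\kappa_\sigma\sigma$ as a linear combination of $2^d$ shifts. Then
$c_{mn}=z_{[m]}z_{[n]}F_m\cdot F_n'$, with
\[
F_m=\Bigl(\kappa_\sigma\frac{\sigma(z_{[m+p]}A_{m+p})}{z_{[m]}}\Bigr)_{\sigma,p},\qquad
F_n'=\Bigl(\frac{\sigma(z_{[n+p]}B_{n+p})}{z_{[n]}}\Bigr)_{\sigma,p}.
\]
These vectors have at most $N'=2^{d+u}N$ components. Since $\sigma(z_{[m]})/z_{[m]}$ is constant and $\supp p$ does not meet $S$, the vector $F_m$ does not depend on $z_i$ for $i\in S$. The same holds for $F_n'$ and $S'$.
We apply Lemma \ref{lem:count} and add up over all types. Each $i$ belongs to both of $S,S'$, to the first only, to the second only, or to neither. So for typical $z$ the number of dominant entries of $c(z)$ is at most
\[
\sum_{S,S'}2^{|S\cap S'|}4^{d+u}N^2=4^d(2+1+1+4)^dN^2=K .
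\]
The claim now follows from Lemma \ref{lem:vdm}.

For each $i$, a telescoping sum gives
\[
\sum_{j=1}^r\sigma_{i,1}\cdots\sigma_{i,j-1}D_{i,j}-D_{i,0}=3 .
\]
Multiplying these identities over $i$, we obtain $3^dR=\sum_{\ell\in I}\pm\sigma^{(\ell)}D_\ell R$ on the subgrid of size $L-2$, for certain shifts $\sigma^{(\ell)}$. By the claim, $R(z)=0$ for typical $z$. This contradicts $W_{k_0}\neq0$.
\end{proof}

\subsection{Generic grids}
We can now treat the grids that arise from eigenfunctions. Let $\Q(\alpha)$ be the field generated by the $\alpha_{i,j}$.

\begin{proposition}\label{prop:generic}
There is an integer $M$ with the following property. Suppose that each $E_i\subset\C^r$ consists of $M$ points whose $rM$ coordinates are algebraically independent over $\Q(\alpha)$. Then $E_1\times\dots\times E_d$ is not bad.
\end{proposition}

\begin{proof}
Take $L$ from Proposition \ref{prop:geo1} or \ref{prop:geo2}, and put $C=dr+2N(r+1)^d$. Choose integers $M_d,\dots,M_1$, in this order, such that
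\[
M_i>C(L+1)^{r(i-1)}M_{i+1}\cdots M_d .
\]
Let $M=\max_iM_i$, and suppose that the grid is bad. After passing to a subgrid, we have $|E_i|=M_i$. We replace $E_1,\dots,E_d$ in turn by sets of the form $G_L(\xi)$, keeping the grid bad. The result is a bad geometric grid of size $L$, which is impossible.

Assume that the first $i-1$ factors have been replaced, and take a system satisfying \eqref{eq:bad}. Let $\Gamma$ be the product of all factors except $E_i$, so that $M_i>C|\Gamma|$.
The maps $A_n,B_n$ with $n_i\ne0$ are functions on $\Gamma$, and we keep them fixed. Let $\mathbb F$ be the field generated over $\Q(\alpha)$ by the components of their values and by the coordinates of the points of $\Gamma$.
Its transcendence degree over $\Q(\alpha)$ is at most $C|\Gamma|$. Some point $z_i^*\in E_i$ has algebraically independent coordinates over $\mathbb F$. Otherwise the coordinates of all points of $E_i$ would lie in a field of transcendence degree at most $C|\Gamma|+(r-1)M_i<rM_i$ over $\Q(\alpha)$.

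Let $Y$ be the set of $z_i\in\C^r$ for which the remaining maps $A_n,B_n$, those with $n_i=0$, can be chosen on $\{z_i\}\times\Gamma$ so that we get a system satisfying \eqref{eq:bad} on that grid.
This is the projection of a set defined by finitely many polynomial equations and inequations over $\mathbb F$. By the Chevalley--Tarski theorem, $Y$ is a finite union of sets
\[
\{P_1=\dots=P_l=0,\ P_0\ne0\},
\]
where the polynomials have coefficients in $\mathbb F$. One of these sets contains $z_i^*$. For that set, $P_1,\dots,P_l$ are the zero polynomial and $P_0$ is not. Hence $Y\supset\{P_0\ne0\}$, and so $Y\supset G_L(\xi)$ for some $\xi\in(\C\setminus\{0\})^r$.

Definition \ref{def:bad} imposes no relation between the choices made for different $z_i$. We may therefore assemble them into one system, and the grid remains bad when $E_i$ is replaced by $G_L(\xi)$.
\end{proof}

\section{Continuous Level}\label{sec:cont}

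Fix $d,s\ge1$, put $N=2s$, and let $K$ be given by \eqref{eq:K}. Thus $K=4s+3$ if $d=1$ and $K=2^{5d+2}s^2$ otherwise. On $\C^N$ we use the Hermitian form
\[
[u,v]=\sum_{a\le s}u_a\overline{v_a}-\sum_{a>s}u_a\overline{v_a}.
\]
Two states $\sum_a\langle\cdot,\psi_a\rangle\psi_a$ and $\sum_a\langle\cdot,\ffi_a\rangle\ffi_a$ are described by the single function
$f=(\psi_1,\dots,\psi_s,\ffi_1,\dots,\ffi_s)\in L^2(\R^d;\C^N)$. Let $U_\qq=(-1)^de^{-\ii\pi H_\qq}$ act on each component. The difference of the two snapshots at time $k\pi$ is
\[
W_k(\qq,f)=[U_\qq^kf,U_\qq^kf]\in L^1(\R^d).
\]
Duhamel's formula gives $\|U_\qq^k-U_{\tilde\qq}^k\|\le\pi|k|\sum_i\|q_i-\tilde q_i\|_\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
\|W_k(\qq,f)-W_k(\tilde\qq,\tilde f)\|_1\le2\|f-\tilde f\|_2+2\pi|k|\sum_i\|q_i-\tilde q_i\|_\infty
\end{equation}
whenever $\|f\|_2,\|\tilde f\|_2\le1$. We write $\gamma$ for the probability measure $e^{-\pi|x|^2}dx$, on $\R^d$ as well as on $\R$.

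\subsection{Predicting a further snapshot}
For admissible potentials, Section \ref{sec:alg} shows that $K$ snapshots control any other one, uniformly on the unit ball of $L^2$.

\begin{proposition}\label{prop:predict}
Let $\qq$ be admissible, and let $k_0,\dots,k_K$ be distinct integers. Suppose that $\|f_l\|_2\le1$ and that $W_{k_b}(\qq,f_l)\to0$ in $L^1$ as $l\to\infty$, for $b=1,\dots,K$. Then $W_{k_0}(\qq,f_l)\to0$ in $\gamma$-measure.
\end{proposition}

\begin{proof}
Let $r$ be the order of $\qq$. For $1\le j\le r$, let $\Pi_{i,j}$ be the orthogonal projection onto $h_{i,j}$ in the variable $x_i$. Put $\Pi_{i,0}=\Id-\sum_{j=1}^r\Pi_{i,j}$ and $\Pi_n=\prod_i\Pi_{i,n_i}$.
Since $\alpha_{i,j}=1$ for $j>r$, we have $U_\qq^k=\sum_{n\in I}\alpha_{[n]}^k\Pi_n$. Put $z_{i}(x_i)=(h_{i,1}(x_i),\dots,h_{i,r}(x_i))$ and $z(x)=(z_1(x_1),\dots,z_d(x_d))$. Then
\[
\Pi_nf_l(x)=z(x)_{[n]}A_n^l(x),
\]
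where $A_n^l$ is a function of the variables $x_i$ with $i\notin\supp n$. Its $L^2$ norm in these variables is at most $1$, so $\int|A_n^l|^2\,d\gamma\le1$. We fix Borel representatives that depend only on these variables.
Let $B_n^l$ be the complex conjugate of $A_n^l$ with the signs of the last $s$ components reversed. Since $|\alpha_{i,j}|=1$, the function $W_k(\qq,f_l)$ is given by formula \eqref{eq:W}, evaluated at $z(x)$, $A_n^l(x)$ and $B_n^l(x)$.

Suppose that the conclusion fails. After passing to a subsequence, there is $\delta>0$ such that the sets $X_l=\{|W_{k_0}(\qq,f_l)|\ge\delta\}$ satisfy $\gamma(X_l)\ge\delta$,
while $W_{k_b}(\qq,f_l)\to0$ almost everywhere for $b=1,\dots,K$.

Take $M$ from Proposition \ref{prop:generic}. Choose independent random points $x_{i,a}\in\R$ with law $\gamma$, for $1\le i\le d$ and $1\le a\le M$, and let $\Lambda=\prod_i\{x_{i,1},\dots,x_{i,M}\}$. We have
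\[
\mathbb P(\Lambda\subset X_l)\ge\gamma(X_l)^{M^d}\ge\delta^{M^d}.
\]
Indeed, given the other factors of $\Lambda$, the conditions on the $M$ points of one factor are independent and equally likely. By Jensen's inequality, the probability is at least the $M$-th power of what it becomes when that factor is reduced to one point.
Doing this for each factor gives the bound.

By Chebyshev's inequality there is a constant $C$, independent of $l$, such that the event
\[
\Omega_l=\{\Lambda\subset X_l,\text{ and }|A_n^l|\le C\text{ on }\Lambda\text{ for all }n\in I\}
\]
has probability at least $\delta^{M^d}/2$. So, with positive probability, infinitely many $\Omega_l$ occur. In addition, the following two statements hold almost surely.
First, $W_{k_b}(\qq,f_l)\to0$ at every point of $\Lambda$, for $b=1,\dots,K$. Second, for each $i$, the $rM$ numbers $h_{i,j}(x_{i,a})$ are algebraically independent over $\Q(\alpha)$.
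For the second statement, a given nonzero polynomial almost surely does not vanish at these numbers, by Lemma \ref{lem:indep}\,(ii), Fubini's theorem and induction on $M$, and there are only countably many polynomials over $\Q(\alpha)$.

Fix a sample with all these properties. The map $x\mapsto z(x)$ identifies $\Lambda$ with a grid $E$ as in Proposition \ref{prop:generic}. Along a subsequence of the indices for which $\Omega_l$ occurs, all the values of $A_n^l$ and $B_n^l$ on $\Lambda$ converge.
The limits form a system on $E$ with $W_{k_1}=\dots=W_{k_K}=0$ and $|W_{k_0}|\ge\delta$. So $E$ is bad, which is a contradiction.
\end{proof}

\subsection{Infinitely many snapshots}
We call $\qq\in C_0(\R)^d$ \emph{non-resonant} if $\prod_{i,j}\alpha_{i,j}^{a_{i,j}}\ne1$ for every nonzero finitely supported family of integers $(a_{i,j})_{1\le i\le d,\,j\ge1}$.
The next lemma rests on the familiar idea of isolating a frequency by averaging in time; compare \cite{LR,OWV,JM}.

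\begin{lemma}\label{lem:all}
Let $\qq$ be non-resonant. If $W_k(\qq,f)=0$ for all $k\in\Z$, then the two states described by $f$ are equal.
\end{lemma}

\begin{proof}
Let $\N=\{1,2,\dots\}$. For $m\in\N^d$ put $h_m(x)=\prod_ih_{i,m_i}(x_i)$ and $\alpha_{[m]}=\prod_i\alpha_{i,m_i}$, so that $U_\qq h_m=\alpha_{[m]}h_m$. Expand $f=\sum_mc_mh_m$ with $c_m\in\C^N$. The difference of the two states has the matrix $\rho_{mn}=[c_m,c_n]$, whose rank is at most $N$.

Suppose that this matrix is not zero. Among the pairs with $\rho_{mn}\ne0$, choose one for which $J=\{i:m_i\ne n_i\}$ has the largest number of elements. Write $m_J,n_J$ for the restrictions of $m,n$ to $J$, and consider the submatrix
\[
T_{pp'}=\rho_{(m_J,p),(n_J,p')},\qquad p,p'\in\N^{J^c}.
\]
It is nonzero, and it is diagonal by the choice of $J$. As its rank is at most $N$, it has only finitely many nonzero entries.

Let $\eta=\alpha_{[m]}/\alpha_{[n]}$. By non-resonance, the pairs with this quotient are exactly the pairs $((m_J,p),(n_J,p))$. Therefore
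\[
\lim_{l\to\infty}\frac1l\sum_{k=1}^l\eta^{-k}W_k(\qq,f)=h_{m_J}h_{n_J}\sum_pT_{pp}h_p^2\quad\text{in }L^1(\R^d).
\]
Indeed, for fixed $m,n$ this identity is clear when the expansion of $f$ is finite. It extends to all $f$, because the averages are continuous in $f$ uniformly in $l$, by \eqref{eq:lip}, and the right-hand side is continuous in $f$, by the Cauchy--Schwarz inequality.

The left-hand side is zero, and $h_{m_J}h_{n_J}\ne0$ almost everywhere. Hence the finite sum $\sum_pT_{pp}h_p^2$ vanishes. By Lemma \ref{lem:indep}\,(i), the tensor products $h_p^2$ are linearly independent. So $T=0$, a contradiction.
\end{proof}

\subsection{Generic potentials}
It remains to put the pieces together.

\begin{proof}[Proof of Theorems \ref{th:line} and \ref{th:space}]
Let $s\ge1$, let $\mathbf k=(k_0,\dots,k_K)$ be a tuple of distinct integers, and let $\delta>0$ be rational. Denote by $O(s,\mathbf k,\delta)$ the interior, in $C_0(\R)^d$, of the set of those $\qq$ for which
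\[
\left.\begin{matrix}\|f\|_2\le1\\ W_{k_1}(\qq,f)=\dots=W_{k_K}(\qq,f)=0\end{matrix}\right\}
\ \Longrightarrow\ \int\min\bigl(1,|W_{k_0}(\qq,f)|\bigr)\,d\gamma\le\delta .
\]
This open set contains every admissible $\qq$. If not, there are $\qq_l\to\qq$ and $f_l$ such that the implication fails for $(\qq_l,f_l)$. By \eqref{eq:lip}, we then have $W_{k_b}(\qq,f_l)\to0$ in $L^1$ for $b=1,\dots,K$, while
\[
\liminf_{l\to\infty}\int\min\bigl(1,|W_{k_0}(\qq,f_l)|\bigr)\,d\gamma\ge\delta .
\]
This contradicts Proposition \ref{prop:predict}.

For a nonzero finitely supported family of integers $a=(a_{i,j})$, let $O'(a)$ be the set of $\qq$ with $\prod\alpha_{i,j}^{a_{i,j}}\ne1$. It is open by \eqref{eq:minmax}, and it contains every admissible tuple of large enough order.

Let $\mathcal G_d$ be the intersection of the countably many sets $O(s,\mathbf k,\delta)$ and $O'(a)$. Each of them is dense, by Proposition \ref{prop:dense} and Corollary \ref{cor:adm}. By Baire's theorem, $\mathcal G_d$ is a dense $G_\delta$.

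Let $\qq\in\mathcal G_d$, and suppose that two states of rank at most $s$ have the same snapshots at distinct times $k_1\pi,\dots,k_K\pi$. After rescaling, they are described by a function $f$ with $\|f\|_2\le1$.
For any other integer $k_0$, the tuple $\qq$ lies in $O(s,\mathbf k,\delta)$ for all $\delta$, so $W_{k_0}(\qq,f)=0$. Since $\qq$ is non-resonant, Lemma \ref{lem:all} shows that the two states are equal.
For $s=1$ this means that $\psi=c\ffi$ with $|c|=1$.

To obtain smooth potentials, give $(C_0(\R)\cap C^\infty(\R))^d$ the topology of uniform convergence on $\R$ together with locally uniform convergence of all derivatives. This is a Fr\'echet space.
Let $\mathcal Z$ be the closure in it of the set of tuples of real-analytic potentials of finite type. By Corollary \ref{cor:adm}, each of the open sets above meets the complete metric space $\mathcal Z$ in a dense open subset.
So $\mathcal G_d\cap\mathcal Z$ is dense in $\mathcal Z$. By Proposition \ref{prop:dense}, it is dense in $C_0(\R)^d$.
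\end{proof}

\begin{remark}
Since $0\in\mathcal Z$, the existence of arbitrarily small smooth perturbations with the properties stated in Theorems \ref{th:line} and \ref{th:space} does not depend on Proposition \ref{prop:dense}.
The results quoted from \cite{CKK,PS} are needed only for density in $C_0(\R)^d$.
\end{remark}

\begin{remark}\label{rk:lower}
For any $\qq\in C_0(\R)^d$ and any real $t_1,\dots,t_d$, the $d$ operators $e^{-\ii t_iH_\qq}$ fail to do phase retrieval. To see this, choose nonzero $u_i,v_i\in L^2(\R)$ such that
$e^{-\ii t_iH_{q_i}}u_i$ and $e^{-\ii t_iH_{q_i}}v_i$ have disjoint supports. The functions $u=u_1\otimes\dots\otimes u_d$ and $v=v_1\otimes\dots\otimes v_d$ are orthogonal, and their evolutions have disjoint supports at each time $t_i$.
So $u+v$ and $u-v$ have the same $d$ snapshots without being proportional.
\end{remark}

\section*{Appendix}
We prove here the two standard facts used in Section \ref{sec:finite}. The first one describes solutions at infinity.

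\begin{applemma}\label{lem:asym}
Let $q\in C_0(\R)$ and $\kappa\in\R$, and let $y\not\equiv0$ be a real solution of $y''=(x^2+q-\kappa)y$. Then $y$ has finitely many zeros. At each of the two ends $\pm\infty$, either
$y'/y=-x+O(1/|x|)$ or $y'/y=x+O(1/|x|)$. The first case occurs exactly when $y$ is square integrable at that end.
\end{applemma}

\begin{proof}
By symmetry it is enough to consider $+\infty$. For large $x$ we have $(yy')'=y'^2+(x^2+q-\kappa)y^2>0$. So $yy'$ has no zero on some half-line $[X,\infty)$ with $X>0$. There, $a=y'/y$ has constant sign and satisfies $a'=x^2+q-\kappa-a^2$.
Put $C=\|q\|_\infty+|\kappa|+1$.

If $a>0$, then $\delta=a-x$ satisfies $\delta'=q-\kappa-1-(a+x)\delta$ with $a+x\ge x$. Hence
\[
|\delta(x)|\le|\delta(X)|e^{(X^2-x^2)/2}+C\int_X^xe^{(t^2-x^2)/2}\,dt=O(1/x).
\]
If $a<0$, then $\delta=a+x$ satisfies $\delta'=q-\kappa+1+(x-a)\delta$ with $x-a\ge\max(x,|\delta|)$. Suppose that $x|\delta(x)|>2C$ at some point of the half-line. From that point on $|\delta|$ is increasing and
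$|\delta|'\ge\frac12(x-a)|\delta|\ge\frac12\delta^2$. So $\delta$ blows up at a finite point, which is impossible. Thus $|\delta|\le2C/x$.

Integrating, we get $\log|y|\sim x^2/2$ when $a>0$ and $\log|y|\sim-x^2/2$ when $a<0$. This gives the last assertion.
\end{proof}

The second fact is the double commutation formula.

\begin{applemma}\label{lem:darboux}
Let $V$ be continuous, and let $h$, $g$ and $\omega>0$ satisfy \eqref{eq:comm}. Put $\beta=\omega'/\omega$ and $\tilde V=V-2\beta'$. Then $u=h/\omega$ and $v=g/\omega$ satisfy
\[
u''=(\tilde V-\mu)u,\qquad v''=(\tilde V-\lambda)v .
\]
If $y''=(V-\kappa)y$ with $\kappa\ne\lambda$, and $w=(hy'-h'y)/(\lambda-\kappa)$, then $\tilde y=y-vw$ satisfies $\tilde y''=(\tilde V-\kappa)\tilde y$.
\end{applemma}

\begin{proof}
From \eqref{eq:comm} we get $\beta'=2h'g/\omega+\lambda-\mu-\beta^2$. Differentiating $u$ twice gives
\[
u''=\Bigl(V-\lambda-\beta'+\beta^2-\frac{2h'g}{\omega}\Bigr)u=(V-2\beta'-\mu)u .
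\]
The relations \eqref{eq:comm} are unchanged when $(h,\lambda)$ and $(g,\mu)$ are exchanged, which gives the equation for $v$. Finally, $w'=hy$ and $\beta=vh$, so
\begin{align*}
\tilde y''-(\tilde V-\kappa)\tilde y&=2\beta'y+(\lambda-\kappa)vw-2v'hy-v(h'y+hy')\\
&=2(\beta'-v'h-vh')y=0 .\qedhere
\end{align*}
\end{proof}

\end{document}
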